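\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cInd}{c\text{-}\!\Ind}
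\newcommand{\gf}[2]{\left[\frac{#1}{#2}\right]}

\begin{document}

\title[Incoherence of smooth representations of $\mathrm{GL}_3$]
{Incoherence of smooth mod $p$ representations of~$\mathrm{GL}_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the category of smooth mod~$p$ representations of
$\GL_3(F)$ is not locally coherent if the residue field of the local
field~$F$ has at least $p^4$ elements. This disproves a conjecture of
Emerton--Gee--Hellmann in the smallest possible dimension. We also
deduce that the cocompact lattices in $\SL_3(F)$ have incoherent mod~$p$
and integral group rings.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this paper is to show that the finitely presented smooth
mod~$p$ representations of $\GL_3(F)$ do not form an abelian subcategory
of all smooth representations, for every prime~$p$ and every
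non-archimedean local field~$F$ whose residue field has degree at
least~$4$ over~$\F_p$.

\subsection{Statement of results}
Let $F$ be a non-archimedean local field, of either characteristic, with
ring of integers~$\cO$, uniformizer~$\varpi$, and residue field $\F_q$,
where $q=p^f$. Let $k$ be a field of characteristic~$p$. If $H$ is a
locally profinite group, we write $\Mod_k(H)$ for the category of smooth
representations of~$H$ on $k$-vector spaces.

An object $\pi$ of $\Mod_k(H)$ is \emph{finitely presented} if
$\Hom(\pi,-)$ commutes with filtered colimits. The basic examples are
the compact inductions of finite-dimensional smooth representations of
compact open subgroups. These generate $\Mod_k(H)$, which is therefore
\emph{locally coherent} precisely when the kernel of every morphism of
finitely presented representations is finitely presented.

Emerton, Gee and Hellmann have conjectured that the category of smooth
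$p$-power torsion representations of $\GL_d(F)$ is locally coherent, for
all~$d$ and all finite extensions $F/\Qp$ \cite[Conj.~6.1.4]{EGH}. This
would imply that $\Mod_k(\GL_d(F))$ is locally coherent for finite~$k$,
which is known when $d\le 2$. Our main result is that it fails when
$d=3$.

Write $G=\GL_3(F)$. Let $K$ and $K'$ be the stabilizers in~$G$ of the
lattices $\cO^3$ and $\varpi^{-1}\cO\oplus\cO^2$.

\begin{thm}\label{thm:main}
Suppose that $f\ge 4$. Then there are finite-dimensional smooth
$k$-representations $E$, $E'$ and $D$ of $K$, $K'$ and $K\cap K'$
respectively, and a morphism
\begin{equation}\label{eqn:main map}
\cInd_{K\cap K'}^G D\longrightarrow \cInd_K^G E\oplus\cInd_{K'}^G E',
\end{equation}
whose kernel is not finitely generated. In particular, $\Mod_k(G)$ is
not locally coherent.
\end{thm}

The morphism is explicit, and $E$ and $E'$ are inflated from
representations of $\GL_3(\F_q)$.

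\subsection{Applications}
The cone of~\eqref{eqn:main map} shows that the bounded complexes with
finitely presented cohomology do not form a triangulated subcategory of
the derived category of $\Mod_k(G)$. We also find that a finitely
presented representation need not be a compact object of this derived
category.

\begin{cor}\label{cor:ext}
Suppose that $f\ge4$. There is a finitely presented object $\pi$ of
$\Mod_k(G)$ for which $\Ext^2(\pi,-)$ does not commute with direct sums.
\end{cor}

Our example can be restricted to cocompact subgroups. Let
$G^0=\{g\in G:\det g\in\cO^\times\}$.

\begin{thm}\label{thm:subgroups}
Suppose that $f\ge4$, and let $\Gamma$ be a closed cocompact subgroup
of~$G^0$, for instance $\SL_3(F)$. Then $\Mod_k(\Gamma)$ is not locally
coherent. If $\Gamma$ is a cocompact lattice in $\SL_3(F)$, then neither
of the rings $k[\Gamma]$ and $\Z[\Gamma]$ is coherent.
\end{thm}

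Such lattices exist~\cite{BH}. They have property~(T), rational
cohomological dimension two, and positive second $L^2$-Betti number. The
last statement of Theorem~\ref{thm:subgroups} thus fits with the
relation between coherence and the vanishing of the second $L^2$-Betti
number discussed by Jaikin-Zapirain and Linton~\cite{JL}. We do not know
whether the groups~$\Gamma$ themselves are incoherent.

\subsection{The relationship to earlier work}
Assume in this subsection that $F$ is a finite extension of~$\Qp$.
Shotton~\cite{Shotton} proved that the finitely presented smooth
mod~$p$ representations of $\SL_2(F)$ form an abelian subcategory, and
likewise for $\GL_2(F)$ when the centre acts locally finitely.
Timmins~\cite{Timmins} then showed that the augmented Iwasawa algebra of
$\GL_d(F)$ is a coherent ring if and only if $d\le2$. For $d\ge3$ this
does not decide the conjecture, because smooth representations are very
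special modules over that ring: they are unions of finite-dimensional
modules over the Iwasawa algebra of a compact open subgroup. Indeed, the
conjecture was made in the knowledge of Timmins's theorem.

In~\cite{EGH}, local coherence is a preliminary to the statement of the
categorical $p$-adic local Langlands conjecture, whose automorphic side
consists of complexes with finitely presented cohomology. It also
appears as a hypothesis in \cite[Thm.~1.1(2)]{SchneiderSorensen}.
Theorem~\ref{thm:main} shows that for $d=3$ the finiteness condition on
the automorphic side has to be formulated differently. It gives no
reason to doubt the existence of a fully faithful functor on, say, the
thick subcategory generated by the compact inductions above.

That finiteness properties deteriorate as $F$ grows is familiar from the
theorems of Schraen~\cite{Schraen} and Wu~\cite{Wu}, according to which
the irreducible supersingular representations of $\GL_2(F)$ are not
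finitely presented if $F\ne\Qp$. Those results produce a
subrepresentation of a compact induction that is not finitely generated.
The difficulty in our situation is to realize such a subrepresentation
as the kernel of a map to another compact induction.

\subsection{Methods of proof}
The morphism~\eqref{eqn:main map} comes from the boundary map of a
coefficient system, in the sense of Schneider--Stuhler~\cite{SS}, on a
graph in the Bruhat--Tits building~$\cX$ of~$G$. The coefficients are
finite-dimensional subspaces of a single representation~$V$. As $\cX$ is
contractible and two-dimensional, each $1$-cycle bounds a unique
$2$-chain with coefficients in~$V$. If the cycles were finitely
generated, the coefficients of these $2$-chains at a fixed chamber would
span a finite-dimensional space. We construct $2$-chains for which this
fails, by repeatedly pushing a small cycle across ascending links. This
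strategy is a linear version of that of Brown~\cite{Brown} and
Bestvina--Brady~\cite{BB} for finiteness properties of groups.

We take $V$ to be the top local cohomology of the ring of functions on
$\widetilde{\cG}^3$, where $\widetilde{\cG}$ is the universal cover of
the Lubin--Tate formal group in characteristic~$p$ (see e.g.\
\cite[\S II.2]{FS}). Its key feature is that the central element
$\varpi$ acts as the $f$th power of the Frobenius~$\varphi$. To each
lattice $\Lambda\subset F^3$ we attach a finite-dimensional subspace
$E(\Lambda)\subset V$, inserting one factor of $\varphi$ each time the
lattice is enlarged by index~$q$. With this normalization, the spaces
attached to neighbouring lattices have large intersections. On the other
hand, three enlargements lead from $\Lambda$ to $\varpi^{-1}\Lambda$,
which is the same vertex of~$\cX$, and
$E(\varpi^{-1}\Lambda)=\varphi^{3-f}E(\Lambda)$. This monodromy plays
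the role of the height function in~\cite{BB}.

Pushing a cycle past a vertex requires an exactness property for a sheaf
on the finite building of $\GL_3(\F_q)$, of the kind studied by
Ronan--Smith~\cite{RS}. We prove it by showing that a function on flags
which is a polynomial of a certain shape along every pencil is a
polynomial globally (Lemma~\ref{lem:local to global}). The argument is
in the spirit of the characterization of low degree polynomials by their
restrictions to lines~\cite{FriedlSudan}; related spaces of functions
occur as the local codes of~\cite{DLZ}.

\begin{rem}\label{rem:small f}
We need $f\ge3$ in order to define our subspaces, and $f\neq 3$ for the
monodromy to be non-trivial. Our results say nothing about fields with
$f\le3$. In particular, we do not know whether $\Mod_k(\GL_3(\Qp))$ is
locally coherent.
\end{rem}

\subsection{A guide to the paper}
In Section~\ref{sec:V} we construct $V$ and the subspaces attached to
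lattices. Section~\ref{sec:plane}, which is linear algebra over~$\F_q$,
establishes the exactness property. We construct our $2$-chains in
Section~\ref{sec:building}, and in Section~\ref{sec:applications} we
deduce the results stated above.

\subsection{Notation and conventions}
We assume from now on that $f\ge4$. We put
\[
N_i=\frac{p^i-1}{p-1},\qquad N=N_f,\qquad Q=p^{f-1},\qquad r=N_{f-1}-2.
\]
These integers satisfy $N\le q-1$ and $0\le r\le Q-3$, as well as
\begin{equation}\label{eqn:numerology}
N=1+p(r+2)=(r+2)+Q,\qquad r+1=pN_{f-2},\qquad r+2=N_{f-2}+p^{f-2}.
\end{equation}

A \emph{lattice} $\Lambda$ is an $\cO$-lattice in~$F^3$. Its
\emph{volume} is the integer $\vol\Lambda$ determined by
$\vol(g\cO^3)=-\mathrm{val}(\det g)$, where $\mathrm{val}(\varpi)=1$.
Thus $\vol(\varpi^{-1}\Lambda)=\vol\Lambda+3$, and $G^0$ preserves
volumes. An \emph{edge} is a pair of lattices $\Lambda\subset\Lambda'$
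of index~$q$. A \emph{triangle} is a chain of lattices
$\Lambda_0\subset\Lambda_1\subset\Lambda_2$, with successive
indices~$q$, such that $\Lambda_2\subset\varpi^{-1}\Lambda_0$. The
volume of an edge or a triangle is that of its smallest lattice. The
group $G^0$ acts transitively on the lattices, the edges, and the
triangles of any given volume.

The map $\Lambda'\mapsto\varpi\Lambda'/\varpi\Lambda$ identifies the
edges starting at $\Lambda$ with the lines $P\subset\Lambda/\varpi\Lambda$,
and the triangles starting at $\Lambda$ with the flags $P\subset W$
consisting of a line and a plane. A basis $w=(w_1,w_2,w_3)$ of $\Lambda$
is \emph{adapted} to an edge if the image of $w_1$ spans~$P$. It is
adapted to a triangle if in addition the images of $w_1,w_2$ span~$W$.

For a triple $a=(a_1,a_2,a_3)$ we write $|a|=a_1+a_2+a_3$, and we use
multi-index notation such as
$y^{q-a}=y_1^{q-a_1}y_2^{q-a_2}y_3^{q-a_3}$. A \emph{form} is a
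homogeneous polynomial with coefficients in~$\F_q$.

\section{A representation attached to the Lubin--Tate group}\label{sec:V}

\subsection{Local cohomology}
Let $\cG$ be the reduction modulo $\varpi$ of the Lubin--Tate formal
$\cO$-module associated to $\varpi T+T^q$~\cite{LT}. Then
$[\varpi](T)=T^q$, and $[\zeta](T)=\bar\zeta T$ for every $(q-1)$st root
of unity $\zeta\in\cO$. The group law and the series $[c](T)$, for
$c\in\cO$, commute with these substitutions, so they only involve terms
whose degree is $1$ modulo $q-1$. Hence
\begin{equation}\label{eqn:linear}
X+_{\cG}Y\equiv X+Y,\qquad [c](T)\equiv\bar cT
\qquad\text{modulo terms of degree $\ge q$.}
\end{equation}

Let $R=\F_q[[X_1,X_2,X_3]]$, with maximal ideal~$\fm$. Let
$R_\infty=\bigcup_n\varphi^{-n}(R)$ be its perfection, where $\varphi$
denotes the $p$th power map. For $v=(c_1,c_2,c_3)\in\cO^3$ we put
\[
X_v=[c_1](X_1)+_{\cG}[c_2](X_2)+_{\cG}[c_3](X_3)\in\fm .
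\]
As $X_{\varpi v}=X_v^q$, there is a unique way to define
$X_v\in R_\infty$ for all $v\in F^3$ so that this identity continues to
hold.

Write $e=(e_1,e_2,e_3)$ for the standard basis of~$F^3$. An element
$g\in G$ with entries in $\cO$ acts on $R$ by the substitution
$X_i\mapsto X_{ge_i}$, which takes $X_v$ to $X_{gv}$. This is an action
of a monoid, in which the scalar $\varpi$ acts as~$\varphi^f$. It
therefore extends to an action of $G$ on $R_\infty$ by $\F_q$-algebra
automorphisms, satisfying $gX_v=X_{gv}$ and commuting with~$\varphi$.

\begin{defn}
We let $V=\varinjlim_n H^3_{\fm}(\varphi^{-n}(R))$ be the third local
cohomology of~$R_\infty$ at its closed point.
\end{defn}

By functoriality, $V$ has an $\F_q$-linear action of $G$ and a commuting
semilinear bijection~$\varphi$. We will compute in $V$ with generalized
fractions, for which see e.g.\ \cite[\S7]{Lipman}. If $t_1,t_2,t_3$ is a
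system of parameters of some $\varphi^{-n}(R)$, and $h\in R_\infty$,
then there is a class $\gf{h}{t_1,t_2,t_3}\in V$. It is additive in $h$,
it vanishes if $h\in(t_1,t_2,t_3)$, and its formation commutes with $G$
and~$\varphi$. If $t_i'=\sum_jA_{ij}t_j$ is another system of
parameters, we have the transformation law
\begin{equation}\label{eqn:transformation}
\gf{h}{t_1,t_2,t_3}=\gf{h\det A}{t'_1,t'_2,t'_3}.
\end{equation}

For a basis $w$ of $F^3$ and $a\in\Z[1/p]_{>0}^3$, we set
\[
\langle w;a\rangle=\gf{1}{X_{w_1}^{a_1},X_{w_2}^{a_2},X_{w_3}^{a_3}}.
\]
Then $g\langle w;a\rangle=\langle gw;a\rangle$ and
$\varphi\langle w;a\rangle=\langle w;pa\rangle$. Since a cyclic
permutation of three elements is even, we also have
\begin{equation}\label{eqn:rotation}
\langle w_1,w_2,w_3;\,a_1,a_2,a_3\rangle
=\langle w_2,w_3,\varpi^{-1}w_1;\,a_2,a_3,qa_1\rangle .
\end{equation}
The \v{C}ech complex of $X_1,X_2,X_3$ shows that the classes
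$\langle e;a\rangle$ form an $\F_q$-basis of~$V$. Translating by $G$,
the same is true of the classes $\langle w;a\rangle$ for any fixed~$w$.

\subsection{Classes with poles of small order}
If $L$ is a finite-dimensional $\F_q$-vector space, we let $S(L)$ be the
graded algebra $\Sym(L)/(x^q:x\in L)$. For any basis $(y_i)$ of $L$, it
is the quotient of $\F_q[y_i]$ by the elements~$y_i^q$. If $\dim L=3$ we
write
\[
M(L)=S(L)_{3q-N}.
\]
As $N<q$, this space has a basis consisting of the monomials $y^{q-a}$
with $a\in\Z_{>0}^3$ and $|a|=N$.

\begin{lem}\label{lem:linear}
Let $\Lambda$ be a lattice, put $L=\Lambda/\varpi\Lambda$, and fix a
non-zero alternating trilinear form $\det$ on~$L$. There is an injective
linear map $\iota:M(L)\to V$ with the following property. For every
basis $w$ of $\Lambda$, with image $y$ in $L$, and every
$a\in\Z_{>0}^3$ with $|a|=N$, we have
\[
\langle w;a\rangle=\det(y)^{-1}\iota(y^{q-a}).
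\]
\end{lem}
\begin{proof}
Translating by $G$, we may assume that $\Lambda=\cO^3$ and that $\det$
is the usual determinant. We identify $\Sym(L)$ with
$\F_q[X_1,X_2,X_3]$, and define $\iota(h)=\gf{h}{X_1^q,X_2^q,X_3^q}$.
By~\eqref{eqn:transformation} we have
$\iota(X^{q-a})=\langle e;a\rangle$, so $\iota$ is injective.

Write $X_{w_i}=\sum_jA_{ij}X_j$ with $A_{ij}\in R$. The constant term of
$\det A$ is $\det(y)$, so $(\det A)^q\equiv\det(y)$ modulo
$(X_1^q,X_2^q,X_3^q)$. Since $X_{w_i}^q=\sum_jA_{ij}^qX_j^q$, two
applications of~\eqref{eqn:transformation} give
\[
\langle w;a\rangle
=\gf{\prod_iX_{w_i}^{q-a_i}}{X_{w_1}^q,X_{w_2}^q,X_{w_3}^q}
=\det(y)^{-1}\gf{\prod_iX_{w_i}^{q-a_i}}{X_1^q,X_2^q,X_3^q}.
\]
By~\eqref{eqn:linear} we have $X_{w_i}\equiv y_i$ modulo $\fm^q$. The
numerator is therefore congruent to $y^{q-a}$ modulo
$\fm^{(3q-N)+(q-1)}$. This ideal is contained in $\fm^{3q-2}$, hence in
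$(X_1^q,X_2^q,X_3^q)$, and the lemma follows.
\end{proof}

We now single out some subspaces of $M(L)$, for a three-dimensional
space $L$ equipped with a form $\det$ as in the lemma. If $P=\F_qx$ is a
line in $L$, we put
\[
D_P=\{x^{q-1}h^p : h\in\Sym^{2Q-r-2}(L)\}\subset M(L).
\]
This is an $\F_q$-subspace. For any basis $y$ of $L$ with $y_1\in P$, it
has the basis
\begin{equation}\label{eqn:basis of DP}
y_1^{q-1}y_2^{q-pb_2}y_3^{q-pb_3}\qquad(b_2,b_3\ge1,\ b_2+b_3=r+2).
\end{equation}
In particular $\dim D_P=r+1$.

Let $\Omega$ be the set of pairs $(x,\xi)$, where $x\in L$ and
$\xi\in L^*$ are non-zero and $\xi(x)=0$. Given such a pair, choose a
basis $y$ of $L$ with
\begin{equation}\label{eqn:normalized}
y_1=x,\qquad\xi(y_2)=0,\qquad\xi(y_3)=1,\qquad\det(y)=1,
\end{equation}
and put
\[
u(x,\xi)=y_1^{q-1}y_2^{q-p}y_3^{q-p(r+1)}.
\]
Any other such basis is obtained by adding a multiple of $y_1$ to $y_2$,
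and a linear combination of $y_1,y_2$ to~$y_3$. This does not change
$u(x,\xi)$, because $y_1^{q-1}y_2^{q-p}$ is killed by $y_1$ and by
$y_2^p$, and the exponent of $y_3$ is divisible by~$p$. The line
\[
\cL_{P,W}=\F_q\,u(x,\xi)\subset D_P
\]
depends only on the flag given by $P=\F_qx$ and $W=\ker\xi$.

\subsection{Subspaces attached to lattices, edges and triangles}
\begin{defn}\label{defn:subspaces}
Let $\Lambda$ be a lattice of volume $n$, and let $L$ and $\iota$ be as
in Lemma~\ref{lem:linear}. Let $(\Lambda,\Lambda')$ be the edge
corresponding to a line $P$, and let $(\Lambda,\Lambda',\Lambda'')$ be
the triangle corresponding to a flag $P\subset W$. We define
\[
E(\Lambda)=\varphi^n\iota(M(L)),\quad
D(\Lambda,\Lambda')=\varphi^n\iota(D_P),\quad
\cL(\Lambda,\Lambda',\Lambda'')=\varphi^n\iota(\cL_{P,W}).
\]
\end{defn}

By Lemma~\ref{lem:linear}, these subspaces have the following
descriptions, in terms of any basis $w$ of $\Lambda$ (adapted to the
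edge or triangle, in the last two cases).
\begin{itemize}
\item $E(\Lambda)$ is spanned by the $\langle w;p^na\rangle$ with
$a\in\Z^3_{>0}$ and $|a|=N$.
\item $D(\Lambda,\Lambda')$ is spanned by the
$\langle w;p^n(1,pb_2,pb_3)\rangle$ with $b_2,b_3$ as
in~\eqref{eqn:basis of DP}.
\item $\cL(\Lambda,\Lambda',\Lambda'')$ is spanned by
$\langle w;p^n(1,p,p(r+1))\rangle$.
\end{itemize}
In particular, they do not depend on the choice of $\det$, and their
formation is $G^0$-equivariant. The lemma also shows that the
automorphisms of $\Lambda$ which are trivial modulo $\varpi$ act
trivially on~$E(\Lambda)$. Thus
\[
V^\circ=\sum_\Lambda E(\Lambda)
\]
is a smooth representation of~$G^0$.

\begin{lem}\label{lem:inclusions}\leavevmode
\begin{enumerate}
\item For every edge, $D(\Lambda,\Lambda')\subset E(\Lambda)\cap E(\Lambda')$.
\item For every triangle,
$\cL(\Lambda,\Lambda',\Lambda'')\subset D(\Lambda,\Lambda')\cap D(\Lambda',\Lambda'')$.
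\end{enumerate}
\end{lem}
\begin{proof}
The inclusions in $E(\Lambda)$ and in $D(\Lambda,\Lambda')$ hold by
definition. Let $w$ be an adapted basis of $\Lambda$, and let
$n=\vol\Lambda$. Then $w'=(w_2,w_3,\varpi^{-1}w_1)$ is a basis of
$\Lambda'$, which has volume $n+1$, and~\eqref{eqn:rotation} gives
\[
\langle w;p^n(1,pb_2,pb_3)\rangle=\langle w';p^{n+1}(b_2,b_3,Q)\rangle.
\]
We have $b_2+b_3+Q=N$ by~\eqref{eqn:numerology}, which proves~(1).

In the situation of~(2), the basis $w'$ is adapted to the edge
$(\Lambda',\Lambda'')$, and we take $(b_2,b_3)=(1,r+1)$.
By~\eqref{eqn:numerology}, the triple $(1,r+1,Q)$ equals
$(1,pN_{f-2},p\cdot p^{f-2})$, and $N_{f-2}+p^{f-2}=r+2$. So the class
lies in $D(\Lambda',\Lambda'')$.
\end{proof}

\begin{lem}\label{lem:monodromy}
For every lattice $\Lambda$, the sum $\sum_{j\in\Z}E(\varpi^j\Lambda)$
is direct.
\end{lem}
\begin{proof}
Let $w$ be a basis of $\Lambda$, and let $n=\vol\Lambda$. Then
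$E(\varpi^j\Lambda)$ is spanned by the classes
\[
\langle\varpi^jw;p^{n-3j}a\rangle=\langle w;p^{n+(f-3)j}a\rangle
\qquad(a\in\Z_{>0}^3,\ |a|=N).
\]
The sum of the three exponents on the right is $p^{n+(f-3)j}N$, which
determines $j$ because $f\ne3$. Different values of $j$ therefore give
disjoint subsets of a basis of~$V$.
\end{proof}

\section{An exactness property on the projective plane}\label{sec:plane}
Throughout this section $L$ is a three-dimensional $\F_q$-vector space
equipped with a non-zero alternating trilinear form $\det$, and
$M=M(L)$. Our goal is Proposition~\ref{prop:exact}, which describes the
linear relations between the subspaces~$D_P$. We will prove it by
duality.

\subsection{Linear functionals}
\begin{lem}\label{lem:functionals}\leavevmode
\begin{enumerate}
\item Let $A$ be a form of degree $p-1$ on $L$, and let $B$ be a form of
degree $r$ on~$L^*$. Then there is a functional $\theta\in M^*$ with
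$\theta(u(x,\xi))=A(x)B(\xi)^p$ for all $(x,\xi)\in\Omega$.
\item Fix $x\neq0$, and let $P=\F_qx$. Then the vectors $u(x,\xi)$ span
$D_P$. For every $\theta\in D_P^*$ there is a form $B$ of degree $r$ on
$x^\perp\subset L^*$ with $\theta(u(x,\xi))=B(\xi)^p$ for all~$\xi$.
\item Fix $\xi\neq0$. For every $\theta\in M^*$, the function
$x\mapsto\theta(u(x,\xi))$ is given by a form of degree $p-1$
on~$\ker\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y$ be a basis of $L$ with $\det(y)=1$. Let
$\tau:S(L)_{3q-3}\to\F_q$ extract the coefficient of
$(y_1y_2y_3)^{q-1}$, and let $\tau_1:\Sym^{3p-3}(L)\to\F_q$ extract the
coefficient of $(y_1y_2y_3)^{p-1}$. Neither depends on~$y$. Indeed,
$\SL(L)$ is generated by elements of order $p$, so it acts trivially on
the one-dimensional top degree parts of $S(L)$ and of
$\Sym(L)/(x^p:x\in L)$.

Regard $B$ as an element of $\Sym^r(L)$, let $h\in\Sym^{2p-2}(L)$, and
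define $\theta(m)=\tau(hB^pm)$ for $m\in M$. This makes sense, since
$2p-2+pr=N-3$. In a basis satisfying~\eqref{eqn:normalized},
$\theta(u(x,\xi))$ is the coefficient of $y_2^{p-1}y_3^{pr+p-1}$
in~$hB^p$. All exponents in $B^p$ are divisible by $p$, so the only
contribution comes from the monomial $(y_2y_3)^{p-1}$ of $h$ and the
monomial $y_3^{pr}$ of~$B^p$. Hence
\[
\theta(u(x,\xi))=\tau_1(hx^{p-1})\,B(\xi)^p.
\]
The multinomial coefficients of degree $p-1$ are non-zero modulo $p$, so
every form of degree $p-1$ in $x$ equals $\tau_1(hx^{p-1})$ for
some~$h$. This proves~(1).

Now fix $x$, and take $A$ with $A(x)=1$. As $r<q$, the functions
$\xi\mapsto B(\xi)^p$ on $x^\perp\setminus\{0\}$ form a space of
dimension $r+1$. By~(1), the span of the $u(x,\xi)$ has dimension at
least $r+1=\dim D_P$. It is therefore all of $D_P$, and the functionals
from~(1) exhaust~$D_P^*$. This proves~(2).

Finally, fix $\xi$, put $W=\ker\xi$, and fix $y_3$ with $\xi(y_3)=1$.
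Multiplication gives a perfect pairing
$S(W)_{2q-p-1}\times\Sym^{p-1}(W)\to S(W)_{2q-2}$, and as above the
generator $(y_1y_2)^{q-1}$ of the target is the same for all bases
$y_1,y_2$ of $W$ with $\det(y)=1$. The functional
$m\mapsto\theta(m\,y_3^{q-p(r+1)})$ on $S(W)_{2q-p-1}$ is given by
pairing with some $C\in\Sym^{p-1}(W)$. So $\theta(u(x,\xi))$ is the
coefficient of $y_2^{p-1}$ in~$C$. This is the value of $C$ at the
element $\det(x,-,y_3)$ of $W^*$, which depends linearly on~$x$. This
proves~(3).
\end{proof}

\subsection{Functions which are polynomial on pencils}
\begin{lem}\label{lem:local to global}
Let $\Theta:\Omega\to\F_q$ be a function with the following properties.
\begin{enumerate}
\item[(i)] For each $x$, the function $\Theta(x,-)$ is the $p$th power
of a form of degree $r$ on~$x^\perp$.
\item[(ii)] For each $\xi$, the function $\Theta(-,\xi)$ is a form of
degree $p-1$ on~$\ker\xi$.
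\end{enumerate}
Then $\Theta$ is a sum of functions $A(x)B(\xi)^p$, where $A$ is a form
of degree $p-1$ on $L$ and $B$ is a form of degree $r$ on~$L^*$.
\end{lem}

We first prove a version of this in affine coordinates. Call a
polynomial $\Phi\in\F_q[\alpha,s,t]$ \emph{good} if
\begin{itemize}
\item it has degree less than $p$ in $\alpha$, and degree less than $q$
in each of $s$ and $t$, and
\item for all $a,b\in\F_q$, the function $s\mapsto\Phi(a^Q,s,b+as)$ on
$\F_q$ agrees with a polynomial of degree at most~$r$.
\end{itemize}

\begin{lem}\label{lem:good}
The space of good polynomials is spanned by the polynomials
\begin{equation}\label{eqn:basic}
s^mt^n\alpha^i(t^Q-\alpha s^Q)^j\qquad(m+n\le r,\ i+j\le p-1).
\end{equation}
\end{lem}
\begin{proof}
The polynomials~\eqref{eqn:basic} satisfy the degree bounds, and
substituting $\alpha=a^Q$ and $t=b+as$ gives $s^m(b+as)^n(a^ib^j)^Q$. So
they are good. Let $\Phi\neq0$ be good, let $\delta$ be its total degree
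in $s$ and $t$, and let $\Psi$ be its part of degree~$\delta$. By
induction on $\delta$, it is enough to show that $\Psi$ lies in the span
of the polynomials~\eqref{eqn:basic}. We write $\partial^{(m,n)}$ for
the Hasse derivative in $(s,t)$, so that
\[
\partial^{(m,n)}(s^{\mu}t^{\nu})
=\binom{\mu}{m}\binom{\nu}{n}s^{\mu-m}t^{\nu-n}.
\]

\emph{Step 1: differential equations for $\Psi$.}
For a positive integer $c$, the sum $\sum_{\lambda\in\F_q}\lambda^c$ is
$-1$ if $q-1$ divides $c$, and is $0$ otherwise. Let $r<j\le Q$, and
note that $j\le q-2$. For $a,s,t\in\F_q$, the function
$\lambda\mapsto\Phi(a^Q,s+\lambda,t+a\lambda)$ agrees with a polynomial
of degree less than $j$, so
\[
\sum_{\lambda\in\F_q}\lambda^{q-1-j}\,\Phi(a^Q,s+\lambda,t+a\lambda)=0.
\]
Expanding by Taylor's formula, we obtain
\[
\sum_{l\equiv j\ (\mathrm{mod}\ q-1)}\ \sum_{n=0}^{l}
a^n\,(\partial^{(l-n,n)}\Phi)(a^Q,s,t)=0 .
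\]
For fixed $a$, the left-hand side has degree less than $q$ in each of
$s$ and $t$, so it vanishes as a polynomial. The least $l$ that occurs
is $j$. Taking the part of degree $\delta-j$, we find that
\begin{equation}\label{eqn:pde}
\sum_{n=0}^{j}a^n\,(\partial^{(j-n,n)}\Psi)(a^Q,s,t)=0
\qquad\text{for all }a\in\F_q.
\end{equation}

We view the left-hand side of~\eqref{eqn:pde} as a polynomial in $a$,
involving the powers $a^{iQ+n}$ with $0\le i<p$ and $0\le n\le j$. If
$j<Q$, these exponents are distinct and less than $q$, and so
$\partial^{(j-n,n)}\Psi=0$ for all~$n$. This applies to $j=Q-1$, whence
$\partial^{(Q-1,1)}\Psi=\partial^{(0,1)}\partial^{(Q-1,0)}\Psi=0$.

Now take $j=Q$. Our polynomial in $a$ has degree at most $q$ and
vanishes on $\F_q$, so it is a multiple of $a^q-a$ by an element of
$\F_q[s,t]$. We have just seen that its linear term vanishes, so it is
zero. Sorting the exponents by their residue classes modulo $Q$, and
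combining the cases $j<Q$ and $j=Q$, we conclude that
\begin{gather}
\partial^{(m,n)}\Psi=0\qquad\text{if $m,n<Q$ and $r<m+n\le Q$,}
\label{eqn:low}\\
(\partial^{(Q,0)}+\alpha\,\partial^{(0,Q)})\Psi=0.\label{eqn:high}
\end{gather}

\emph{Step 2: the exponents modulo $Q$.}
Let $\alpha^is^\mu t^\nu$ be a monomial occurring in $\Psi$, and let
$\mu_0,\nu_0\in[0,Q)$ be the residues of $\mu,\nu$ modulo~$Q$. We claim
that $\mu_0+\nu_0\le r$. Suppose not. We will find $m,n$ with
$r<m+n\le Q$ whose base $p$ digits are at most the corresponding digits
of $\mu_0,\nu_0$. Lucas's theorem then gives
$\binom{\mu}{m}\binom{\nu}{n}\ne0$ in $\F_p$, so that
$\partial^{(m,n)}\Psi\neq0$, contradicting~\eqref{eqn:low}.

If $\mu_0+\nu_0\le Q$, we take $(m,n)=(\mu_0,\nu_0)$. Otherwise, adding
$\mu_0$ and $\nu_0$ in base $p$ produces a carry out of the top place,
which is that of~$p^{f-2}$. So there is a place at which the two digits
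have sum at least $p$, such that at each higher place up to the top one
they have sum at least $p-1$. We decrease the digits so that their sum
is $p$ at this place, $p-1$ at those higher places, and $0$ at the lower
places. The resulting integers $m,n$ have sum $Q$, as required.

\emph{Step 3: the top digits.}
By Step~2 we can write, uniquely,
\[
\Psi=\sum_{m+n\le r}s^mt^nH_{mn}(\alpha,s^Q,t^Q),
\]
where each $H=H_{mn}(\alpha,S,T)$ has degree less than $p$ in each of
its three variables. By Lucas's theorem, \eqref{eqn:high} says that
$\partial H/\partial S+\alpha\,\partial H/\partial T=0$. In the
coordinates $\alpha$, $S$, $U=T-\alpha S$, this says that the derivative
of $H$ with respect to $S$ vanishes. Hence
\[
H=\sum_{l\ge0}S^{pl}h_l(\alpha,T-\alpha S)
\]
for some polynomials $h_l(\alpha,U)$. As $H$ has degree less than $p$ in
$T$, each $h_l$ has degree less than $p$ in $U$, and so
$h_l(\alpha,T-\alpha S)$ has degree less than $p$ in~$S$. As the same is
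true of $H$, we must have $h_l=0$ for $l>0$. Finally, setting $T=0$
sends the monomial $\alpha^iU^j$ of $h_0$ to $\pm\alpha^{i+j}S^j$. As
$H$ has degree less than $p$ in $\alpha$, only monomials with
$i+j\le p-1$ occur in~$h_0$. Thus $\Psi$ has the required shape.
\end{proof}

\begin{proof}[Proof of Lemma~{\em\ref{lem:local to global}}]
Choose dual coordinates on $L$ and $L^*$, and consider the pairs
\begin{equation}\label{eqn:cell}
x=(1,a,b),\qquad\xi=(t,-s,-1),\qquad t=b+as.
\end{equation}
By~(ii), for fixed $s,t$ the value $\Theta(x,\xi)$ is a polynomial in
$a$ of degree less than~$p$. Raising it to the $Q$th power, we can write
$\Theta(x,\xi)^Q=\Phi(a^Q,s,t)$ for a polynomial $\Phi$ satisfying the
degree bounds in the definition of goodness. The $Q$th power map on
$\F_q$ is inverse to the $p$th power map, so (i) shows that $\Phi$ is
good. By Lemma~\ref{lem:good}, the restriction of $\Theta$ to the
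pairs~\eqref{eqn:cell} is a linear combination of the functions
$a^ib^j(s^mt^n)^p$ with $i+j\le p-1$ and $m+n\le r$. Each of these is
the restriction of a function $A(x)B(\xi)^p$.

The functions $A(x)B(\xi)^p$ satisfy (i) and~(ii). Subtracting, we may
therefore assume that $\Theta$ vanishes on the pairs~\eqref{eqn:cell},
and we must show that $\Theta=0$. We use three times the fact that a
binary form of degree less than $q$ which vanishes on $q$ distinct lines
is zero. First, by~(i), we have $\Theta(x,-)=0$ whenever $x=(1,a,b)$.
Next, by~(ii), we have $\Theta(-,\xi)=0$ whenever $\xi$ is not a
multiple of $(1,0,0)$. Finally, by~(i) again, we have $\Theta(x,-)=0$
for all~$x$.
\end{proof}

\subsection{Relations between the spaces $D_P$}
In the following statement $P$ runs over the lines of $L$, and $W$ runs
over its planes.

\begin{prop}\label{prop:exact}
Let $b_P\in D_P$ be elements with $\sum_Pb_P=0$ in~$M$. Then there are
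elements $c_{P,W}\in\cL_{P,W}$, indexed by the flags $P\subset W$, such
that
\[
\sum_{W\supset P}c_{P,W}=b_P\quad\text{for all }P,\qquad
\sum_{P\subset W}c_{P,W}=0\quad\text{for all }W.
\]
If all the $b_P$ vanish, then the $c_{P,W}$ can be chosen not all zero.
\end{prop}
\begin{proof}
Put $D_W=\sum_{P\subset W}\cL_{P,W}$, and consider the map
\[
\sigma:\bigoplus_{P\subset W}\cL_{P,W}\longrightarrow
\bigoplus_PD_P\oplus\bigoplus_WD_W
\]
given by the two families of sums. We must show that $((b_P),0)$ is
killed by every functional that kills the image of~$\sigma$. Such a
functional has the form $((\theta_P),(-\theta_W))$, where
$\theta_P\in D_P^*$ and $\theta_W\in D_W^*$ agree on $\cL_{P,W}$ for
every flag.

For $(x,\xi)\in\Omega$, with associated flag $P\subset W$, put
\[
\Theta(x,\xi)=\theta_P(u(x,\xi))=\theta_W(u(x,\xi)).
\]
By Lemma~\ref{lem:functionals}~(2) and~(3), the function $\Theta$
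satisfies the hypotheses of Lemma~\ref{lem:local to global}. That lemma
and Lemma~\ref{lem:functionals}~(1) provide a functional $\theta\in M^*$
with $\Theta=\theta\circ u$. The lines $\cL_{P,W}$ span $D_P$, so
$\theta$ restricts to $\theta_P$ for every~$P$. Hence
$\sum_P\theta_P(b_P)=\theta(\sum_Pb_P)=0$, as required.

For the last statement, Lemma~\ref{lem:functionals}~(3) shows that
$\dim D_W\le p$. So the target of $\sigma$ has dimension at most
$(q^2+q+1)(r+1+p)$, while the source has dimension $(q^2+q+1)(q+1)$.
Since $r+p<Q+p\le q$, the map $\sigma$ is not injective.
\end{proof}

\section{Chains on the Bruhat--Tits building}\label{sec:building}

\subsection{Pushing cycles}
Let $\cX$ be the Bruhat--Tits building of $\SL_3(F)$, whose vertices are
the homothety classes $[\Lambda]$ of lattices. It is a contractible
two-dimensional simplicial complex \cite[\S6.9, \S11.2]{AB}, on which
$G^0$ acts with compact open stabilizers. Edges and triangles of
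lattices give oriented simplices $[\Lambda,\Lambda']$ and
$[\Lambda,\Lambda',\Lambda'']$ of~$\cX$.

Let $C_\bullet$ be the complex of finitely supported oriented chains on
$\cX$ with coefficients in $V^\circ$, with its diagonal action of~$G^0$.
For $n\in\Z$ we define $G^0$-subrepresentations
\begin{align*}
A_n&=\bigoplus[\Lambda,\Lambda']\otimes D(\Lambda,\Lambda')\subset C_1,\\
B_n&=\bigoplus[\Lambda,\Lambda',\Lambda'']\otimes
\cL(\Lambda,\Lambda',\Lambda'')\subset C_2,
\end{align*}
where the sums run over the edges, respectively the triangles, of
volume~$n$. The sums are direct because distinct lattices with volumes
in $\{n,n+1,n+2\}$ are not homothetic. We let
\[
Z_n=\ker(\partial:A_n\to C_0).
\]

\begin{lem}\label{lem:push}\leavevmode
\begin{enumerate}
\item For every $b\in Z_n$ there exists $c\in B_n$ with
$b-\partial c\in Z_{n+1}$.
\item For every triangle of volume $n$ there exists $c\in B_n$, with
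non-zero coefficient at this triangle, such that $\partial c\in Z_{n+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $b=\sum[\Lambda,\Lambda']\otimes b(\Lambda,\Lambda')$. If
$\Lambda$ has volume $n$, then the coefficient of $[\Lambda]$ in
$\partial b$ is $-\sum_{\Lambda'}b(\Lambda,\Lambda')$, and so this sum
vanishes. We apply Proposition~\ref{prop:exact}, transported by the
injective additive map $\varphi^n\iota$, at each of the finitely many
$\Lambda$ for which some $b(\Lambda,\Lambda')$ is non-zero. This gives a
chain $c\in B_n$ whose coefficients satisfy
\[
\sum_{\Lambda''}c(\Lambda,\Lambda',\Lambda'')=b(\Lambda,\Lambda'),\qquad
\sum_{\Lambda'}c(\Lambda,\Lambda',\Lambda'')=0.
\]
Since $\partial[\Lambda,\Lambda',\Lambda'']
=[\Lambda',\Lambda'']-[\Lambda,\Lambda'']+[\Lambda,\Lambda']$, we get
\[
b-\partial c=-\sum[\Lambda',\Lambda'']\otimes c(\Lambda,\Lambda',\Lambda'').
\]
This is a cycle, and it lies in $A_{n+1}$ by
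Lemma~\ref{lem:inclusions}~(2). This proves~(1).

Taking $b=0$, and using the last statement of
Proposition~\ref{prop:exact} at a single lattice, we obtain in the same
way a non-zero $c\in B_n$ with $\partial c\in Z_{n+1}$. Part~(2)
follows, as $G^0$ acts transitively on the triangles of volume~$n$.
\end{proof}

\subsection{The failure of finite generation}
\begin{thm}\label{thm:not fg}
The $\F_p[G^0]$-module $Z_0$ is not finitely generated.
\end{thm}
\begin{proof}
Fix an increasing chain of lattices $(\Lambda_n)_{n\in\Z}$ with
$\vol\Lambda_n=n$ and $\Lambda_{n-3}=\varpi\Lambda_n$. For every $n$,
the triangle $(\Lambda_n,\Lambda_{n+1},\Lambda_{n+2})$ defines the same
oriented chamber $\Delta$ of $\cX$, and it is the only triangle of
volume $n$ which does so.

Since $\cX$ is contractible and two-dimensional, each $b\in Z_0$ is the
boundary of a unique chain $\tilde b\in C_2$, and $b\mapsto\tilde b$ is
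linear and $G^0$-equivariant. We let $\rho(b)\in V^\circ$ be the
coefficient of $\Delta$ in~$\tilde b$.

For a fixed $b\in Z_0$, the set $\{\rho(gb):g\in G^0\}$ is finite.
Indeed, $\rho(gb)$ is obtained by applying $g$ to the coefficient of
$g^{-1}\Delta$ in~$\tilde b$. It vanishes unless $g^{-1}\Delta$ lies in
the finite support of $\tilde b$, which confines $g$ to a compact subset
of~$G^0$, and the coefficients of $\tilde b$ are smooth vectors.
Consequently, if $Z_0$ were finitely generated, then $\rho(Z_0)$ would
be finite-dimensional. We will show that it is not.

Let $j\ge1$. By Lemma~\ref{lem:push}~(2), there is a chain
$c_{-3j}\in B_{-3j}$ with non-zero coefficient at $\Delta$ and with
$\partial c_{-3j}\in Z_{-3j+1}$. Applying Lemma~\ref{lem:push}~(1)
repeatedly, we find chains $c_n\in B_n$, for $-3j<n\le-1$, such that
\[
b_j=\partial(c_{-3j}+c_{-3j+1}+\dots+c_{-1})\in Z_0.
\]
By uniqueness of fillings, $\rho(b_j)$ is the sum of the coefficients of
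$\Delta$ in the chains~$c_n$.

By Lemma~\ref{lem:inclusions}, the coefficient of $\Delta$ in $c_n$ lies
in $E(\Lambda_n)\cap E(\Lambda_{n+1})\cap E(\Lambda_{n+2})$. For
$n=-3j$ it is thus a non-zero element of $E(\varpi^j\Lambda_0)$, while
for $-3j<n\le -1$ it lies in $E(\varpi^i\Lambda_0)$ for some $i$ with
$0\le i<j$. So $\rho(b_j)$ lies in $\sum_{i=0}^jE(\varpi^i\Lambda_0)$.
This sum is direct by Lemma~\ref{lem:monodromy}, and the component of
$\rho(b_j)$ in the last summand is non-zero. The vectors
$\rho(b_1),\rho(b_2),\dots$ are therefore linearly independent.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Local coherence}
Let $\Lambda_0=\cO^3$ and $\Lambda_1=\varpi^{-1}\cO\oplus\cO^2$, and put
\[
E=k\otimes_{\F_p}E(\Lambda_0),\qquad E'=k\otimes_{\F_p}E(\Lambda_1),\qquad
D=k\otimes_{\F_p}D(\Lambda_0,\Lambda_1).
\]
By Lemma~\ref{lem:inclusions}~(1), the boundary map takes $A_0$ into
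$\bigoplus[\Lambda]\otimes E(\Lambda)$, where $\Lambda$ runs over the
lattices of volume $0$ or~$1$. As $G^0$ is transitive on the lattices
and on the edges of a given volume, tensoring with $k$ gives an exact
sequence
\begin{equation}\label{eqn:G0}
0\to k\otimes_{\F_p}Z_0\to\cInd_{K\cap K'}^{G^0}D\to
\cInd_K^{G^0}E\oplus\cInd_{K'}^{G^0}E'.
\end{equation}
Any finite subset of $k\otimes_{\F_p}Z_0$ lies in $k\otimes_{\F_p}Z'$
for some finitely generated submodule $Z'\subset Z_0$, and $Z'\ne Z_0$
by Theorem~\ref{thm:not fg}. So $k\otimes_{\F_p}Z_0$ is not finitely
generated over~$k[G^0]$.

\begin{proof}[Proof of Theorem~{\em\ref{thm:main}}]
Apply the exact functor $\cInd_{G^0}^G$ to~\eqref{eqn:G0}. We obtain a
morphism of the form~\eqref{eqn:main map}, with kernel
$\cInd_{G^0}^G(k\otimes_{\F_p}Z_0)$. Any finite subset of this kernel
lies in the compact induction of a finitely generated, hence proper,
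subrepresentation of $k\otimes_{\F_p}Z_0$. So the kernel is not finitely
generated.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{thm:subgroups}}]
If $H$ is a compact open subgroup of $G^0$, then $\Gamma\backslash G^0/H$
is finite. By the Mackey decomposition, the restrictions to $\Gamma$ of
the last two terms of~\eqref{eqn:G0} are finite direct sums of compact
inductions of finite-dimensional representations of compact open
subgroups of~$\Gamma$. They are thus finitely presented. The first term
is not finitely generated over $k[G^0]$, and a fortiori not over
$k[\Gamma]$. So $\Mod_k(\Gamma)$ is not locally coherent.

A cocompact lattice $\Gamma$ in $\SL_3(F)$ is also cocompact in $G^0$,
and $\Mod_k(\Gamma)$ is then the category of all $k[\Gamma]$-modules.
Hence $k[\Gamma]$ is not coherent. Taking $k=\F_p$, and noting that a
finitely presented $\F_p[\Gamma]$-module is finitely presented over
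$\Z[\Gamma]$, we see that $\Z[\Gamma]$ is not coherent either.
\end{proof}

\begin{rem}
The example can be arranged to have a central character. By
Lemma~\ref{lem:linear}, a scalar $\lambda\in\cO^\times$ acts on every
$E(\Lambda)$ through $\bar\lambda^{-N}\in\F_p^\times$. We may let
$\varpi$ act trivially on the terms of~\eqref{eqn:G0}, and then induce
from $G^0\varpi^{\Z}$ to~$G$.
\end{rem}

\subsection{$\Ext$ groups and direct sums}
\begin{proof}[Proof of Corollary~{\em\ref{cor:ext}}]
Write the morphism~\eqref{eqn:main map} as $\pi_1\to\pi_0$, and let $Z$
and $\pi$ be its kernel and cokernel. Then $\pi$ is finitely presented.
As $Z$ has countable dimension and is not finitely generated, it is the
union of an increasing sequence of proper subrepresentations~$Z^{(i)}$.
Embed each $Z/Z^{(i)}$ in an injective object $I_i$, and put
$I=\bigoplus_iI_i$. We obtain a morphism $Z\to I$ that does not factor
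through any finite subsum. It does not extend to $\pi_1$, which is
finitely generated.

Restriction to a compact open subgroup $H$ preserves injectives, being
right adjoint to an exact functor. Direct sums of injectives are
injective in $\Mod_k(H)$, which is locally Noetherian. So $I|_H$ is
injective, and $\Ext^i(\pi_0,I)=\Ext^i(\pi_1,I)=0$ for $i>0$. It follows
that
\[
\Ext^2(\pi,I)\cong
\operatorname{coker}\bigl(\Hom(\pi_1,I)\to\Hom(Z,I)\bigr)\neq0,
\]
whereas $\Ext^2(\pi,I_i)=0$ for every~$i$.
\end{proof}

\end{document}
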